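\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmsharp}{Theorem \ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rain}{\mathrm{rainbow}}
\newcommand{\bridge}{\mathrm{bridge}}
\newcommand{\braid}{\mathrm{braid}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Rainbows from the Braid Relation}
\author{Claude}
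\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the inequalities of Aranda, Carter, Courtney, and Pongtanapaisan between the braid index, the rainbow number, and the bridge index of an orientable surface $F\subset S^4$. Their geometric algorithm is replaced by one application of the braid relation per branch point. The upper bound $5\cdot\braid(F)-2\cdot\chi(F)-2$ is thereby improved to $3\cdot\braid(F)-\chi(F)-3$, which is shown to be optimal. Unlinks of $2$-spheres are the only exceptions to either bound.
\end{abstract}

\maketitle

\section{Introduction}
A classical link can be presented as a closed braid or in bridge position, and both presentations have counterparts for surfaces in $4$-space. Braided surfaces were studied by Rudolph \cite{Rud83}, and Viro and Kamada showed that every closed oriented surface can be braided \cite{Kam94a,Kam02}. Bridge position arrived later, with the bridge trisections and triplane diagrams of Meier and Zupan \cite{MZ17}. In dimension three, a closed braid is already in bridge position. In dimension four, the branch points get in the way.

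\subsection{One strand per branch point}
To compare the two presentations, Aranda, Carter, Courtney, and Pongtanapaisan introduced \emph{rainbow diagrams}. These are triplane diagrams made of three braids whose pairwise unions destabilize to crossingless braids (Definition~\ref{def:rainbow}). The least number of strands in such a diagram of $F$ is $\rain(F)$. Their main result \cite[Thms 1.1 and 6.8]{ACCP25} states that
\begin{equation}\label{eq:old}
\braid(F)\leq \rain(F)\leq 5\cdot\braid(F)-2\cdot\chi(F)-2,
\end{equation}
and hence that the right-hand side also bounds $\bridge(F)$. We prove it in a stronger form.

\begin{thmmain}
Let $F$ be an orientable surface in $S^4$. If $F$ is an unlink of $r$ two-spheres, then $\braid(F)=\rain(F)=r$. Otherwise,
\[
\braid(F)\leq\rain(F)\leq 3\cdot\braid(F)-\chi(F)-3<5\cdot\braid(F)-2\cdot\chi(F)-2,
\]
and in particular $\bridge(F)\leq 3\cdot\braid(F)-\chi(F)-3$.
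\end{thmmain}

The first case is not excluded in \cite{ACCP25}, but it has to be: for an unlink of $r$ spheres, the right-hand side of \eqref{eq:old} equals $r-2$. Theorem~\ref{thm:main} gives \eqref{eq:old} for all other surfaces, connected or not.

The only earlier proof of \eqref{eq:old} that we know is the original one. For the upper bound, it turns a braid chart into a braided banded unlink and projects the bands to a page. It then removes intersections and cycles from the projection by stabilizing along auxiliary arcs, up to twice per band, with signs that depend on the arcs. Our proof works directly with the list of monodromies around the branch points, and rests on the braid relation in the form
\begin{equation}\label{eq:key}
\sigma_{b-1}^{\eps}=\sigma_b\cdot\left(\sigma_{b-1}\sigma_b^{\eps}\sigma_{b-1}^{-1}\right)\cdot\sigma_b^{-1},\qquad \eps=\pm1.
\end{equation}
Each of the three factors uses the new generator $\sigma_b$ exactly once. We hand one factor to each sector of the trisection, where it is just a Markov stabilization. So a branch point is disposed of at the cost of one strand.

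\subsection{The bound is optimal}
No smaller function of the braid index and the Euler characteristic will do, even for the bridge index of connected surfaces.

\begin{thmsharp}
Let $b\geq2$ and $k\geq0$, with $(b,k)\neq(2,0)$. There is a connected orientable surface $F\subset S^4$ of genus $k$ with
\[
\braid(F)=b\qquad\text{and}\qquad\bridge(F)=\rain(F)=3b-\chi(F)-3.
\]
\end{thmsharp}

\subsection{Related constructions}
No result of \cite{ACCP25} is used below, but we follow that paper in filling each sector with the trace of its destabilizations. In particular, our proof that $\braid(F)\leq\rain(F)$ is theirs \cite[Lem 5.3 and Proc 6.1]{ACCP25}, written without charts.

Simplifying a band by stabilizing and sliding it over the new band is an established device. It goes back to Rudolph's calculus of bands \cite{Rud83}; see also \cite{APZ13,BRW26} and \cite[Proc 5.8]{ACCP25}. Trading sectors for stabilizations comes from the theory of multisections \cite{IN24}. The closest relative of our procedure is the process of Aranda and Engelhardt that merges two sectors of a bridge multisection after one perturbation per band \cite[Prop 5.9]{AE24}. Equation~\eqref{eq:key} can be viewed as a braided, algebraic version of that process. Braided triplane diagrams for symplectic surfaces with boundary were recently constructed in \cite{ACRZ26}, by way of banded unlinks.

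\subsection*{Outline of paper}
Section~\ref{sec:background} fixes definitions and states the standard facts needed for the main theorem. Section~\ref{sec:systems} passes from rainbows to braid systems and back, and proves Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains the examples for Theorem~\ref{thm:sharp}.

\section{Background on triplanes and braids}\label{sec:background}
Surfaces in $S^4$ are smooth, closed, nonempty, and oriented. All our constructions respect orientations, so the inequalities also hold if the invariants are minimized over the orientations of $F$. Corners are rounded without comment. The braid group $B_b$ has standard generators $\sigma_1,\dots,\sigma_{b-1}$ and is regarded as a subgroup of $B_{b+1}$.

Let $S^4$ be the unit sphere in $\R^3\times\C$, let $\ell=\{0\}\times S^1$, and let $D\subset\C$ be the open unit disk. The map $(x,z)\mapsto(x/|x|,z)$ identifies $S^4-\ell$ with $S^2\times D$. For $Y\subset S^2$, write $Y*\ell=(Y\times D)\cup\ell$. This is a $3$-ball when $Y$ is an arc and a $4$-ball when $Y$ is a disk.

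\subsection{Rainbow diagrams}
Take three half great circles $\gamma_1,\gamma_2,\gamma_3$ running from the north pole of $S^2$ to the south pole. They cut $S^2$ into lunes $E_i$ with $\partial E_i=\gamma_i-\gamma_{i+1}$, for $i\in\Z/3\Z$. The $4$-balls $E_i*\ell$ form the standard trisection of $S^4$.

A collection of properly embedded arcs in a $3$-ball, or disks in a $4$-ball, is \emph{trivial} if it is isotopic rel boundary into the boundary sphere. A surface $F$ is \emph{$(b;c_1,c_2,c_3)$-bridge trisected} if it meets each $E_i*\ell$ in a trivial system of $c_i$ disks and each $\gamma_i*\ell$ in a trivial tangle $T_i$ of $b$ arcs. The triple $(T_1,T_2,T_3)$ is a \emph{triplane diagram} for $F$, and it determines $F$ up to isotopy \cite[Lem 2.5]{MZ17}. The least $b$ in the isotopy class of $F$ is $\bridge(F)$.

A braid is \emph{fully destabilizable} if it is obtained from the identity of some $B_c$ by a sequence of conjugations and Markov stabilizations $B_m\ni\beta\mapsto\beta\sigma_m^{\pm1}\in B_{m+1}$.

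\begin{definition}[\cite{ACCP25}]\label{def:rainbow}
A \emph{$b$-stranded rainbow diagram} for $F$ is a triplane diagram in which each $T_i\subset\gamma_i\times D$ is a geometric braid, representing an element $x_i\in B_b$, and each $x_ix_{i+1}^{-1}$ is fully destabilizable. We denote it by $(x_1,x_2,x_3)$.
\end{definition}

In particular, $\bridge(F)\leq\rain(F)$.

\subsection{Review on braid systems}
Let $E$ be either $S^2$ or a disk in $S^2$. A \emph{braided surface of degree $b$ over $E$} is a compact, properly embedded surface in $E\times D$ whose projection to $E$ is an orientation-preserving simple branched covering of degree $b$. Every surface $F\subset S^4$ is isotopic to a braided surface over $S^2$ \cite{Kam94a}, and the least possible degree is $\braid(F)$.

Join a base point, on $\partial E$ if $E$ is a disk, to the branch values by arcs that are otherwise disjoint. The monodromies around these arcs, in the order in which the arcs leave the base point, form a \emph{braid system} $A=(g_1,\dots,g_n)$. Each $g_j\in B_b$ is a \emph{band}, that is, a conjugate of a standard generator or of its inverse. As the standard generators are conjugate to one another, every band in $B_b$ is conjugate to $\sigma_{b-1}^{\pm1}$. We write $[A]=g_1\cdots g_n$ and use commas for concatenation. We need three standard facts \cite{Rud83}, \cite[Chs 16, 17, and 25]{Kam02}.

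\begin{enumerate}
\item[(B1)] Any sequence $A$ of bands is a braid system of a braided surface $S(A)$ over a disk. Its boundary can be taken to be any closed braid that reads $[A]$ from the base point. The braid systems over $S^2$ are the sequences with $[A]=1$; we denote the corresponding closed surface by $F(A)$. Both $S(A)$ and $F(A)$ are determined up to isotopy by $A$ and the degree.
\item[(B2)] These isotopy classes are unchanged by \emph{conjugation} of all entries by one braid, and by a \emph{slide} $(g,h)\leftrightarrow(ghg^{-1},g)$ of two adjacent entries. These moves only change the coordinates on the fiber and the choice of arcs.
\item[(B3)] The isotopy class of $F(A)$ in $S^4$ is unchanged by \emph{stabilization}, which replaces $A$ in $B_b$ with $(A,\sigma_b,\sigma_b^{-1})$ in $B_{b+1}$.
\end{enumerate}

Fact (B3) belongs to the easy direction of Kamada's Markov theorem \cite[Thm 2]{Kam94b}. The new sheet is a sphere bounding a $3$-ball disjoint from $F(A)$, and the pair $(\sigma_b,\sigma_b^{-1})$ joins it to $F(A)$ by a tube missing the interior of that ball.

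\section{Rainbows and braid systems}\label{sec:systems}
We first name the braid systems that will fill a sector of the trisection.

\begin{definition}
A sequence of bands is a \emph{Markov sequence} if it is obtained from the empty sequence in some $B_c$ by conjugations and by moves that replace $A$ in $B_m$ with $(A,\sigma_m^{\pm1})$ in $B_{m+1}$.
\end{definition}

By definition, a braid is fully destabilizable if and only if it equals $[A]$ for a Markov sequence $A$. Now set
\[
\Mcal_m=\{w\sigma_m^{\pm1}w^{-1}:w\in B_m\}\subset B_{m+1}.
\]
This set is invariant under conjugation by $B_m$. Moreover,
\begin{equation}\label{eq:append}
\text{if $A$ is Markov in $B_m$ and $s\in\Mcal_m$, then $(A,s)$ is Markov in $B_{m+1}$.}
\end{equation}
Indeed, conjugate $A$ by $w^{-1}$, append $\sigma_m^{\pm1}$, and conjugate back.

The next lemma is the familiar cancellation of a disk against a half-twisted strip.

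\begin{lemma}\label{lem:disks}
If $A$ is a Markov sequence and $E$ is a disk, then $S(A)$ is a trivial disk system in $E*\ell$.
\end{lemma}
\begin{proof}
The empty sequence gives the trivial system $E\times\{c\text{ points}\}$. Triviality is preserved by ambient isotopies of the $4$-ball, even if they move the boundary. By (B2), it thus suffices to show that $S(A,\sigma_m^{\pm1})$ is isotopic to $S(A)$ for any sequence $A$ in $B_m$.

Place the marked points of the fiber at real numbers $0<p_1<\dots<p_m<\frac12<p_{m+1}<1$, and arrange that $S(A)\subset E\times\{|z|<\frac12\}$. The surface $S(A,\sigma_m^{\pm1})$ is obtained from $S(A)$ by adding the sheet $\Delta=E\times\{p_{m+1}\}$ and a half-twisted strip $v\subset\partial(E*\ell)$, and then pushing the interior off the boundary sphere. The core of $v$ is the segment $[p_m,p_{m+1}]$ in the fiber over the base point.

The closure of $E\times[p_{m+1},1)$ is a cone on $\Delta$ with vertex on $\ell$, and it misses $S(A)$. Push $\Delta$ across this $3$-ball to the cone $\Delta'$ on $\partial\Delta$, which is a disk in $\partial(E*\ell)$. The strip $v$ reaches $\partial\Delta$ from the side opposite to $\Delta'$, so it meets $\Delta'$ only in its attaching arc. Hence $v\cup\Delta'$ is an embedded disk that meets $S(A)$ in one boundary arc. Shrinking this disk to that arc gives the isotopy.
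\end{proof}

\subsection{Braid system from a rainbow diagram}
The following proposition will be used in both directions.

\begin{proposition}\label{prop:dictionary}
Let $x_1,x_2,x_3\in B_b$, and let $A_1,A_2,A_3$ be Markov sequences in $B_b$ with $[A_i]=x_ix_{i+1}^{-1}$. Then $(x_1,x_2,x_3)$ is a rainbow diagram for $F(A_1,A_2,A_3)$.
\end{proposition}
\begin{proof}
Place a geometric braid $T_i$ representing $x_i$ over $\gamma_i$, constant near the poles, and thicken the three braids to an unbranched covering of a neighborhood of $\gamma_1\cup\gamma_2\cup\gamma_3$. Read from the north pole, the closed braid over $\partial E_i$ is $x_ix_{i+1}^{-1}=[A_i]$. By (B1), it extends to a braided surface $\Dcal_i$ over $E_i$ with braid system $A_i$.

The union $\Dcal_1\cup\Dcal_2\cup\Dcal_3$ is braided over $S^2$, and the arcs in the three lunes together give it the braid system $(A_1,A_2,A_3)$. Braids are trivial tangles, and each $\Dcal_i$ is a trivial disk system by Lemma~\ref{lem:disks}. So this surface is bridge trisected, with triplane diagram $(T_1,T_2,T_3)$. The diagram is a rainbow because each $[A_i]$ is fully destabilizable.
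\end{proof}

\subsection{Rainbows from braid systems}
It remains to cut a braid system into three Markov sequences.

\begin{procedure}[Rainbow from braid system]\label{alg:main}
Let $(g_1,\dots,g_n)$ be a braid system of degree $b$ for a surface $F\subset S^4$, with $n\geq3$.

\textbf{Step 0.} Write the system as $(A_1,A_2,A_3,R)$, where $A_i=(g_i)$ and $R=(g_4,\dots,g_n)$.

\textbf{Step 1.} If $R$ is empty, output $\left(1,[A_1]^{-1},[A_3]\right)$ and stop. Otherwise, let $m$ be the current degree, and conjugate the whole system so that $R=(R',\sigma_{m-1}^\eps)$ with $\eps=\pm1$.

\textbf{Step 2.} Stabilize and slide once, so that the last three entries change by
\[
\left(\sigma_{m-1}^\eps,\ \sigma_m,\ \sigma_m^{-1}\right)\longmapsto
\left(\sigma_m,\ \sigma_m^{-1}\sigma_{m-1}^\eps\sigma_m,\ \sigma_m^{-1}\right)=:(s_1,s_2,s_3).
\]

\textbf{Step 3.} Slide first $s_1$, then $s_2$, then $s_3$ to the left, using moves $(g,s)\mapsto(gsg^{-1},g)$, to get
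\[
(A_1,A_2,A_3,R',s_1,s_2,s_3)\longmapsto(A_1,s_1',\ A_2,s_2',\ A_3,s_3',\ R').
\]
Replace each $A_i$ with $(A_i,s_i')$ and $R$ with $R'$. Return to Step 1.
\end{procedure}

\begin{example}[Unknotted torus]
The unknotted torus has the braid system $(\sigma_1,\sigma_1^{-1},\sigma_1,\sigma_1^{-1})$ in $B_2$. One round of Steps 1--3 gives
\[
A_1=(\sigma_1,\sigma_2),\qquad A_2=(\sigma_1^{-1},\sigma_1^2\sigma_2^{-1}\sigma_1^{-2}),\qquad A_3=(\sigma_1,\sigma_2^{-1}).
\]
The output is the $3$-stranded diagram $(1,\ \sigma_2^{-1}\sigma_1^{-1},\ \sigma_1\sigma_2^{-1})$.
\end{example}

\begin{proposition}\label{prop:output}
Procedure~\ref{alg:main} produces a rainbow diagram for $F$ with $b+n-3$ strands.
\end{proposition}
\begin{proof}
By (B2) and (B3), the system describes $F$ at all times. Each round shortens $R$ by one and raises the degree by one, so the final degree is $b+n-3$.

We claim that the $A_i$ are Markov sequences at the start of every round. After Step 0, each is conjugate to $(\sigma_{b-1}^{\pm1})$, which comes from the empty sequence in $B_{b-1}$. Step 1 only conjugates. In Step 2, the braid relation gives
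\[
s_2=\sigma_m^{-1}\sigma_{m-1}^\eps\sigma_m=\sigma_{m-1}\sigma_m^\eps\sigma_{m-1}^{-1},
\]
so $s_1,s_2,s_3\in\Mcal_m$. In Step 3, each $s_i$ passes only entries of $B_m$, so $s_i'\in\Mcal_m$ too. By \eqref{eq:append}, each $(A_i,s_i')$ is Markov in $B_{m+1}$, which proves the claim.

When $R$ is empty, $[A_1][A_2][A_3]=1$. So the output $(x_1,x_2,x_3)$ satisfies $x_ix_{i+1}^{-1}=[A_i]$ for all $i$, and Proposition~\ref{prop:dictionary} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ be an orientable surface in $S^4$. If $F$ is an unlink of $r$ two-spheres, then $\braid(F)=\rain(F)=r$. Otherwise,
\[
\braid(F)\leq\rain(F)\leq 3\cdot\braid(F)-\chi(F)-3<5\cdot\braid(F)-2\cdot\chi(F)-2,
\]
and in particular $\bridge(F)\leq 3\cdot\braid(F)-\chi(F)-3$.
\end{theorem}
\begin{proof}
Given an $m$-stranded rainbow diagram $(x_1,x_2,x_3)$ for $F$, choose Markov sequences $A_i$ in $B_m$ with $[A_i]=x_ix_{i+1}^{-1}$. By Proposition~\ref{prop:dictionary}, $F$ shares a triplane diagram with the braided surface $F(A_1,A_2,A_3)$ of degree $m$, so the two are isotopic. Thus $\braid(F)\leq\rain(F)$.

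If $F$ is an unlink of $r$ spheres, then $(1,1,1)\in B_r^3$ is a rainbow diagram for $F$. Also $\braid(F)\geq r$, since each component of a braided surface covers $S^2$. This settles the first case.

Otherwise, take a braid system for $F$ of degree $b=\braid(F)$. By the Riemann--Hurwitz formula, its length is the even number $n=2b-\chi(F)$. The empty system describes an unlink of spheres. So does any system $(g,g^{-1})$, because a conjugation and at most one slide turn it into $(\sigma_{b-1},\sigma_{b-1}^{-1})$, the stabilization of an empty system. Hence $n\geq4$, and Proposition~\ref{prop:output} gives
\[
\bridge(F)\leq\rain(F)\leq b+n-3<b+2n-2.
\]
Substituting $n=2b-\chi(F)$ finishes the proof.
\end{proof}

\section{Surfaces that attain the bound}\label{sec:examples}
This section is not needed for Theorem~\ref{thm:main}. It counts colorings, as Tanaka did to realize every braid index \cite{Tan05} and as Sato and Tanaka did for the bridge index \cite{ST20}; see also \cite{JP25}. We use two further facts.
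\begin{enumerate}
\item[(G1)] If $(g_1,\dots,g_n)$ is a braid system of degree $b$ for $F$, then
\[
\pi_1(S^4-F)=\langle y_1,\dots,y_b\mid g_j(y_i)=y_i\text{ for all }i,j\rangle,
\]
where the $y_i$ are meridians and braids act by Artin's automorphisms \cite[Ch 27]{Kam02}.
\item[(G2)] If $F$ is $(m;c_1,c_2,c_3)$-bridge trisected, then $\chi(F)=c_1+c_2+c_3-m$, and for each $i$ the group $\pi_1(S^4-F)$ is generated by $c_i$ meridians \cite{MZ17}.
\end{enumerate}

\begin{theorem}\label{thm:sharp}
Let $b\geq2$ and $k\geq0$, with $(b,k)\neq(2,0)$. There is a connected orientable surface $F\subset S^4$ of genus $k$ with
\[
\braid(F)=b\qquad\text{and}\qquad\bridge(F)=\rain(F)=3b-\chi(F)-3.
\]
\end{theorem}
\begin{proof}
Define bands in $B_b$ by $h_1=\sigma_1$ and $h_j=\sigma_j^3h_{j-1}\sigma_j^{-3}$ for $2\leq j\leq b-1$. Let $F$ be the surface whose braid system is $(h_1,h_1^{-1},\dots,h_{b-1},h_{b-1}^{-1})$ followed by $k$ copies of $(\sigma_1,\sigma_1^{-1})$. The band $h_j$ swaps sheets $1$ and $j+1$, so $F$ is connected. Its Euler characteristic is $2b-2(b-1)-2k=2-2k$.

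Artin's action induces an action of $B_b$ on the $b$-tuples $(t_1,\dots,t_b)$ of transpositions in the symmetric group $\mathfrak S_3$. The generator $\sigma_i$ replaces $(t_i,t_{i+1})$ with $(t_it_{i+1}t_i^{-1},t_i)$, so $\sigma_i^3$ acts trivially. Therefore every $h_j$ acts as $\sigma_1$ does, and fixes the $3^{b-1}$ tuples with $t_1=t_2$. By (G1), these tuples define distinct homomorphisms $\pi_1(S^4-F)\to\mathfrak S_3$ that send all meridians to transpositions.

A group generated by $c$ meridians has at most $3^c$ such homomorphisms. By (G2), every bridge trisection of $F$ has $c_1,c_2,c_3\geq b-1$, and so $\bridge(F)\geq3(b-1)-\chi(F)$. This number exceeds one, so $F$ is not the unknotted sphere. Theorem~\ref{thm:main} now gives
\[
3b-\chi(F)-3\leq\bridge(F)\leq\rain(F)\leq3\cdot\braid(F)-\chi(F)-3\leq3b-\chi(F)-3,
\]
and equality holds throughout.
\end{proof}

\end{document}
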